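\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\def\d{\mathrm{d}}
\def\n{\mathbf{n}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Complete Monotonicity of Fisher Information:\\ True for Two Atoms, False for Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z$ be a standard Gaussian random variable independent of $X$. Cheng and Geng conjectured that the Fisher information $J(X+\sqrt tZ)$ is completely monotone in $t$. Counterexamples were found recently, and we ask for which $X$ the conjecture is true. We prove that it holds, at all orders, whenever $X$ takes two values, and we compute the Bernstein measure. We then prove that it fails for every $X$ with three values, for every equally spaced finite constellation with at least three points, and for almost every law with a given number $M\ge3$ of atoms. In these cases the sign is wrong at every time, for infinitely many orders, and the normalized derivatives are unbounded below. A log-concave law on the integers satisfies the conjecture if and only if it has at most two atoms. Finally, sufficiently biased two-point laws violate McKean's stronger conjecture. All proofs are analytic.
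\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $X$ be a real random variable with finite variance, and let $Z\sim\mathcal N(0,1)$ be independent of $X$. For $t>0$, the variable $Y_t=X+\sqrt tZ$ has a smooth density $f(y,t)$. Its Fisher information is
\begin{equation*}
J(t):=\int \frac{f_y(y,t)^2}{f(y,t)}\,\d y=2\frac{\d}{\d t}h(Y_t),
\end{equation*}
where $h$ denotes differential entropy.

Costa's entropy power inequality \cite{Costa} implies $J'\le0$. Cheng and Geng \cite{CG} proved $J''\ge0$ and $J'''\le0$. They conjectured that $J$ is completely monotone, that is,
\begin{equation}\label{cm}
(-1)^kJ^{(k)}(t)\ge0\qquad(k\ge0,\ t>0).
\end{equation}
They also observed that \eqref{cm} would represent $J$ as the Laplace transform of a positive measure, its Bernstein measure. The question goes back to McKean \cite{McKean}, whose stronger conjecture is
\begin{equation}\label{mck}
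(-1)^kJ^{(k)}(t)\ge\frac{k!}{(\operatorname{Var}X+t)^{k+1}}\qquad(k\ge0,\ t>0).
\end{equation}
Finitely many further orders have been established for log-concave laws \cite{ZAG,Wang}.

Gu and Sellke \cite{GS} disproved \eqref{cm} with a law on 17 atoms, for which a certified computation gives $J^{(4)}<0$ at one time. By propagating complete monotonicity backward in time, they also obtained a log-concave counterexample. Zou, Fan, Gao and Wang gave an explicit analytic family of log-concave counterexamples \cite{Zou2}, and a two-dimensional counterexample to the log-convexity of $J$ \cite{Zou1}.

These examples are specially constructed. They do not tell us whether failure is typical, or whether the signal sets used in communication satisfy \eqref{cm}. In the other direction, we know of no non-Gaussian law for which \eqref{cm} has been proved at all orders.

In this paper we show that, for finitely supported laws, the dividing line lies between two atoms and three. The classification is complete for at most three atoms and for equally spaced atoms. For four or more arbitrarily spaced atoms it leaves open a set of laws of measure zero.

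The proofs use the minimum mean-square error (MMSE) at high signal-to-noise ratio. The leading term of the MMSE is known to come from pairs of nearest neighbors \cite{LTV}. We show that pairs contribute only bounded oscillations to the inverse Laplace transform of $J$. Three atoms produce a term that is exponentially smaller in the MMSE, but whose oscillation is unbounded. Our use of analyticity in time follows \cite{GS}. Complex-analytic obstructions to complete monotonicity were used earlier for the Boltzmann equation \cite{Lieb}.

Section~\ref{sec:main} states the results and Section~\ref{sec:prel} contains the preliminaries. Sections~\ref{sec:two}--\ref{sec:lc} give the proofs. Section~\ref{sec:conj} states a conjecture, Section~\ref{sec:disc} discusses consequences, and Section~\ref{sec:concl} concludes. The expansion of the MMSE is proved in the Appendix.

\section{The main results}\label{sec:main}

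We normalize the derivatives by
\begin{equation*}
a_k(t):=\frac{(-1)^k\,t^{k+1}}{k!}J^{(k)}(t).
\end{equation*}
Thus \eqref{cm} says that $a_k(t)\ge0$. If $X$ is constant, then $a_k(t)=1$.

\begin{Theorem}\label{thm:two}
Let $X$ take two values at distance $d$, with probabilities $p,q>0$, and put $\beta=\frac12\log(q/p)$. Then
\begin{equation}\label{bern}
J(t)=\int_0^\infty e^{-\lambda t}\big(1-r(\lambda)\big)\d\lambda,
\end{equation}
where
\begin{equation}\label{r}
r(\lambda)=\frac{d\sqrt{pq}}{\pi}\int_{-\sqrt{2\lambda}}^{\sqrt{2\lambda}}
\sin\Big(\frac d2\sqrt{2\lambda-u^2}\Big)\sech\Big(\frac{du}2+\beta\Big)\d u .
\end{equation}
Moreover, $|a_k(t)-1|<2\sqrt{pq}\le1$ for all $k$ and $t$. In particular, $J$ is completely monotone.
\end{Theorem}

Now let $X$ have atoms $x_1<\dots<x_M$ with probabilities $p_1,\dots,p_M>0$. Write $d_j=x_{j+1}-x_j$ for the gaps.

\begin{Theorem}\label{thm:three}
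Let $M\ge3$. Then
\begin{equation}\label{fail}
\liminf_{k\to\infty}k^{-1/4}a_k(t)<0\qquad\text{for every }t>0
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $M=3$.
\item[(b)] Some index $j$ that minimizes $d_{j-1}d_j$ satisfies $\frac12\le d_j/d_{j-1}\le2$. This includes all equally spaced supports. The probabilities are arbitrary.
\item[(c)] The support is arbitrary, and $(p_1,\dots,p_M)$ avoids the zero set of a nonzero homogeneous polynomial determined by the support.
\item[(d)] The probabilities are arbitrary, and $(x_1,\dots,x_M)$ avoids a fixed countable union of quadric hypersurfaces.
\end{itemize}
\end{Theorem}

A law $(p_j)_{j\in\mathbb Z}$ is log-concave if its support consists of consecutive integers and $p_{j-1}p_{j+1}\le p_j^2$. The binomial, Poisson and geometric laws are examples.

\begin{Theorem}\label{thm:lc}
A log-concave law on $\mathbb Z$ satisfies \eqref{cm} if and only if it has at most two atoms.
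\end{Theorem}

Two-point laws also separate the two conjectures.

\begin{Corollary}\label{cor:mck}
If $p$ is sufficiently small, the law in Theorem~\ref{thm:two} satisfies \eqref{cm} but violates \eqref{mck}.
\end{Corollary}

\section{Preliminaries}\label{sec:prel}

\subsection{The MMSE}

For $s>0$, let $m(s)=\mathbb E\operatorname{Var}(X\mid Y_{1/s})$. We use the standard identity \cite{GSV}
\begin{equation}\label{brown}
J(1/s)=s-s^2m(s).
\end{equation}
For discrete $X$, put $g_i(y)=p_ie^{-s(y-x_i)^2/2}$. Then
\begin{equation}\label{mmse}
m(s)=\sqrt{\frac s{2\pi}}\int\Phi(y)\,\d y,\qquad
\Phi:=\frac{\sum_{i<l}(x_l-x_i)^2g_ig_l}{\sum_ig_i}.
\end{equation}

\begin{Lemma}\label{lem:an}
If $X$ has finite support, then $J$ is real analytic on $(0,\infty)$.
\end{Lemma}

\begin{IEEEproof}
This is also noted in \cite{GS}. Substitute $u=sy$ in \eqref{mmse}, and put $G_i=p_ie^{ux_i-sx_i^2/2}$. We obtain
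\begin{equation*}
m(s)=\frac1{\sqrt{2\pi s}}\int e^{-u^2/(2s)}\,\frac{\sum_{i<l}(x_l-x_i)^2G_iG_l}{\sum_iG_i}\,\d u .
\end{equation*}
Let $\re s>0$ and $|\im s|\max_ix_i^2<2\pi/3$. Each $G_i$ then has argument at most $\pi/3$ in absolute value, so $|\sum_iG_i|\ge\frac12\sum_i|G_i|$. The fraction is therefore $O(e^{|u|\max_i|x_i|})$, locally uniformly in $s$, and the integral is holomorphic.
\end{IEEEproof}

\subsection{Boundary terms}

Let $\B$ be the vector space of holomorphic functions $b$ on $\{\re s>0\}$ for which $|s|^{1/2}|b(s)|$ is bounded. Since $\re(1/s)>0$ on this half-plane,
\begin{equation}\label{Bform}
s^{-1/2}e^{-\gamma s}\int e^{-u^2/(2s)}\kappa(u)\,\d u\in\B
\qquad\text{whenever }\gamma\ge0,\ \kappa\in L^1(\mathbb R).
\end{equation}

The basic example comes from two adjacent atoms. Place the origin at their midpoint and substitute $u=sy$. With $\beta_j=\frac12\log(p_{j+1}/p_j)$, this gives
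\begin{equation}\label{pair}
\sqrt{\frac s{2\pi}}\int\frac{d_j^2\,g_jg_{j+1}}{g_j+g_{j+1}}\,\d y
=\frac{d_j^2\sqrt{p_jp_{j+1}}}{2\sqrt{2\pi s}}\,e^{-d_j^2s/8}\int e^{-u^2/(2s)}\sech\Big(\frac{d_ju}2+\beta_j\Big)\d u .
\end{equation}

\subsection{An obstruction to complete monotonicity}

The next lemma shows that one pure exponential in the MMSE destroys the sign pattern, even if it is hidden behind much larger terms from $\B$. The underlying reason is that $t^{-2}e^{-c/t}$ is the Laplace transform of a Bessel function whose oscillation has amplitude of order $\lambda^{1/4}$.

\begin{Lemma}\label{lem:obs}
Suppose that $J$ is real analytic on $(0,\infty)$ and that, as $s\to+\infty$,
\begin{equation}\label{hyp}
m(s)=b(s)+Ae^{-cs}\big(1+o(1)\big),
\end{equation}
where $b\in\B$, $c>0$ and $A\ne0$. Then \eqref{fail} holds.
\end{Lemma}

\begin{IEEEproof}
Replacing $X$ by $X/\sqrt t$ preserves the hypotheses and turns $a_k(t)$ into $a_k(1)$. So we may take $t=1$ and write $a_k=a_k(1)$. Suppose that \eqref{fail} is false. Then the negative parts satisfy $a_k^-=o(k^{1/4})$.

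\emph{Step 1: an upper bound.}
Near $w=0$ we have $J(1-w)=\sum_ka_kw^k$. The series $\sum_ka_k^-w^k$ converges in the unit disk. Hence $\sum_ka_k^+w^k$ continues analytically along $[0,1)$.

Pringsheim's theorem says that a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at $w=R$ \cite[Theorem IV.6]{FS}. Thus both series have radius at least one, and $J(1-w)=\sum_ka_kw^k$ on $[0,1)$. Since $J(t)\le1/t$ by \eqref{brown}, as $u\downarrow0$ we have
\begin{equation*}
\sum_k|a_k|e^{-ku}=J(1-e^{-u})+2\sum_ka_k^-e^{-ku}=o(u^{-5/4}).
\end{equation*}
Taking $u=1/n$ gives $\sum_{k\le n}|a_k|=o(n^{5/4})$. Consequently
\begin{equation*}
G(\zeta):=\sum_ka_ke^{-\zeta\sqrt{2k}}
\end{equation*}
is holomorphic for $\re\zeta>0$. Summation by parts gives, uniformly in $\im\zeta$,
\begin{equation}\label{upper}
G(\zeta)=o\big((\re\zeta)^{-5/2}\big)\qquad(\re\zeta\downarrow0).
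\end{equation}

\emph{Step 2: an integral representation.}
For $z>0$,
\begin{equation*}
\int_0^\infty v^{-1/2}e^{-zv-k/v}\,\d v=\sqrt{\pi/z}\;e^{-2\sqrt{kz}}.
\end{equation*}
Put $F(v)=\sum_ka_ke^{-k/v}=J(1-e^{-1/v})$. By Fubini's theorem and analytic continuation,
\begin{equation}\label{sub}
\sqrt{\pi/z}\;G(\sqrt{2z})=\int_0^\infty v^{-1/2}e^{-zv}F(v)\,\d v\qquad(\re z>0).
\end{equation}

Let $s(v)=(1-e^{-1/v})^{-1}=v+\frac12+O(1/|v|)$. Choose $v_0$ so large that $s(v)$ is holomorphic, with $\re s(v)>0$, on $\re v\ge v_0$. By \eqref{brown} and \eqref{hyp}, we can write $F=F_1+F_2$ on $[v_0,\infty)$, where
\begin{equation*}
F_1(v)=s(v)-s(v)^2\,b(s(v)),\qquad
F_2(v)=-Ae^{-c/2}v^2e^{-cv}\big(1+o(1)\big).
\end{equation*}
The function $F_1$ is holomorphic and $O(|v|^{3/2})$ on $\re v\ge v_0$.

Split the right side of \eqref{sub} as $I_0+I_1+I_2$. Here $I_0$ is the integral over $(0,v_0)$, and $I_1,I_2$ are the contributions of $F_1,F_2$ over $(v_0,\infty)$. The function $I_0$ is entire, and $I_2$ is holomorphic for $\re z>-c$.

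For $z$ in the open first quadrant, rotate the contour of $I_1$ to the ray $v=v_0-i\tau$, $\tau>0$. On this ray the integrand is
\begin{equation*}
O\big(|e^{-zv_0}|\,(1+\tau)\,e^{-\tau\im z}\big).
\end{equation*}
So $I_1$ continues to $\im z>0$, and it is $O((\im z)^{-2})$ for bounded $z$. The left side of \eqref{sub} is also holomorphic for $\im z>0$. Therefore
\begin{equation}\label{split}
\sqrt{\pi/z}\;G(\sqrt{2z})=I_0(z)+I_1(z)+I_2(z)\qquad(\im z>0,\ \re z>-c).
\end{equation}

\emph{Step 3: the contradiction.}
Take $z=-c+(1+i)\epsilon$ with $\epsilon\downarrow0$. Then $\re\sqrt{2z}\sim\epsilon/\sqrt{2c}$. By \eqref{upper}, the left side of \eqref{split} is $o(\epsilon^{-5/2})$. On the right, $I_0+I_1=O(\epsilon^{-2})$, whereas
\begin{equation*}
I_2(z)=-Ae^{-c/2}\,\Gamma(5/2)\,\big((1+i)\epsilon\big)^{-5/2}+o(\epsilon^{-5/2}).
\end{equation*}
This is impossible because $A\ne0$.
\end{IEEEproof}

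\section{Proof of Theorem~\ref{thm:two} and Corollary~\ref{cor:mck}}\label{sec:two}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
For two atoms, $m(s)$ equals \eqref{pair}. By \eqref{brown},
\begin{equation*}
J(t)=\frac1t-\frac{d^2\sqrt{pq}}{2\sqrt{2\pi}}\;t^{-3/2}e^{-d^2/(8t)}\int e^{-tu^2/2}\sech\Big(\frac{du}2+\beta\Big)\d u .
\end{equation*}
Integrating the sine series term by term gives
\begin{equation*}
\int_0^\infty e^{-\lambda t}\sin\big(d\sqrt{\lambda/2}\big)\,\d\lambda=d\sqrt{\pi/8}\;t^{-3/2}e^{-d^2/(8t)}.
\end{equation*}
Multiplication by $e^{-tu^2/2}$ shifts $\lambda$ by $u^2/2$. Fubini's theorem now gives \eqref{bern} and \eqref{r}.

Since $\int\sech(du/2+\beta)\,\d u=2\pi/d$, we have $|r(\lambda)|<2\sqrt{pq}$ for every $\lambda$. Finally,
\begin{equation*}
a_k(t)=\int_0^\infty\frac{t^{k+1}\lambda^ke^{-\lambda t}}{k!}\big(1-r(\lambda)\big)\,\d\lambda
\end{equation*}
is an average of $1-r$ with respect to a probability density.
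\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:mck}]
By scaling, take $d=2$. The standard deviation of $X$ is then $\sigma=2\sqrt{pq}=\sech\beta$.

If \eqref{mck} held, then $J(t)-(\sigma^2+t)^{-1}$ would be completely monotone. By Bernstein's theorem and the uniqueness of Laplace transforms \cite{Widder}, we would have $1-r(\lambda)\ge e^{-\sigma^2\lambda}$. Hence $r(\lambda)\le\sigma^2\lambda$ for all $\lambda>0$.

Let $\beta\to\infty$. Choose $\theta\in[\beta^2,\beta^2+2\pi]$ with $\sin\theta=1$, and let $2\lambda=\theta^2+\beta^2$. Substituting $u=v-\beta$ in \eqref{r} gives
\begin{equation*}
\frac{r(\lambda)}\sigma=\frac1\pi\int_{|v-\beta|<\sqrt{2\lambda}}\sin\sqrt{\theta^2+2\beta v-v^2}\;\sech v\,\d v\longrightarrow1
\end{equation*}
by dominated convergence. But $\sigma\lambda=O(\beta^4e^{-\beta})\to0$. So $r(\lambda)>\sigma^2\lambda$ for large $\beta$.
\end{IEEEproof}

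\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Fix an index $j$ and write $\xi_i=x_i-x_j$. For a vector $\n=(n_i)_{i\ne j}$ of nonnegative integers, put
\begin{equation*}
|\n|=\sum_in_i,\qquad \eta=\sum_in_i\xi_i,\qquad c(j,\n)=\frac12\Big(\sum_in_i\xi_i^2-\eta^2\Big).
\end{equation*}
Call $(j,\n)$ \emph{admissible} if $1<j<M$, $|\n|\ge2$, and
\begin{equation*}
-d_{j-1}/2\le\eta\le d_j/2.
\end{equation*}
The last condition says that $x_j$ is a nearest atom to $x_j+\eta$. Set $w(j,\n)=\frac12$ if one of the two inequalities is an equality, and $w(j,\n)=1$ otherwise. Define
\begin{equation}\label{Ac}
A_c:=2c\sum_{\substack{(j,\n)\text{ admissible}\\ c(j,\n)=c}}
w(j,\n)\,(-1)^{|\n|}\,(|\n|-2)!\;p_j^{\,1-|\n|}\prod_{i\ne j}\frac{p_i^{n_i}}{n_i!}.
\end{equation}
Since $\eta$ is bounded, only finitely many admissible pairs have $c(j,\n)$ below any given number.

\begin{Lemma}\label{lem:exp}
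For every $C>0$ there is $b\in\B$ such that, as $s\to+\infty$,
\begin{equation*}
m(s)=b(s)+\sum_{c\le C}A_ce^{-cs}+O(e^{-Cs}).
\end{equation*}
\end{Lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{Lemma}\label{lem:min}
Every admissible pair satisfies $c(j,\n)\ge d_{j-1}d_j$. Equality holds only if $n_{j-1}=n_{j+1}=1$ and all other entries vanish. This particular pair is admissible exactly when $\frac12\le d_j/d_{j-1}\le2$.
\end{Lemma}

\begin{IEEEproof}
Write $a=d_{j-1}$ and $b=d_j$. By reflection, assume $0\le\eta\le b/2$. The vector $\n$ must then use atoms on both sides of $x_j$.

If $|\n|=2$, then $c(j,\n)$ is the product of the two distances from $x_j$, which gives the claim.

If $|\n|\ge3$, then $\n$ has total weight at least two on one side. Hence $2c(j,\n)$ is at least $2a^2+\frac34b^2$ or at least $a^2+\frac74b^2$. Both numbers are strictly larger than $2ab$.

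For the pair of neighbors, $\eta=b-a$, which gives the last assertion.
\end{IEEEproof}

Next, we prove Theorem~\ref{thm:three}.

\begin{IEEEproof}
It suffices to find one $c$ with $A_c\ne0$. Indeed, the least such $c$ is positive by Lemma~\ref{lem:min}. Lemma~\ref{lem:exp} with $C=c+1$ then gives \eqref{hyp}, and Lemmas~\ref{lem:an} and~\ref{lem:obs} give \eqref{fail}.

\emph{Case (b).}
Take $c=\min_jd_{j-1}d_j$. By Lemma~\ref{lem:min}, the sum \eqref{Ac} is nonempty and all its terms have $|\n|=2$. So $A_c>0$.

\emph{Case (a).}
By reflection and case (b), assume that the gaps $d=d_1$ and $D=d_2$ satisfy $D>2d$. Here $j=2$ and $\n=(n_1,n_3)$. Admissibility forces $n_3\ge1$.

If $n_3\ge2$, then $2c(2,\n)\ge2D^2-D^2/4=\frac74D^2$.

If $n_3=1$, put $x=n_1d$. Admissibility means $D/2\le x\le D+d/2$, and this interval contains a multiple of $d$. On it,
\begin{equation*}
2c(2,\n)=x(2D+d-x)
\end{equation*}
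is strictly increasing and at most $(D+d/2)^2<\frac74D^2$. Hence the least exponent is attained by exactly one admissible pair, and its coefficient is nonzero.

Applied to any three consecutive atoms, these two cases also show that an admissible pair exists whenever $M\ge3$.

\emph{Case (c).}
Let $c$ be the exponent of some admissible pair. To each admissible pair associate $\nu\in\mathbb Z^M$, with $\nu_j=1-|\n|$ and $\nu_i=n_i$ for $i\ne j$. The only negative entry of $\nu$ identifies $j$. So different pairs give different monomials $\prod_ip_i^{\nu_i}$ in \eqref{Ac}.

Thus $A_c$ is a nonzero homogeneous Laurent polynomial in $p_1,\dots,p_M$. Clearing denominators gives the required polynomial.

\emph{Case (d).}
With the same $\nu$, we have $\sum_i\nu_i=1$ and
\begin{equation*}
2c(j,\n)=\sum_i\nu_ix_i^2-\Big(\sum_i\nu_ix_i\Big)^2 .
\end{equation*}
As a quadratic form in $(x_1,\dots,x_M)$, this determines all products $\nu_i\nu_l$ with $i\ne l$. For an admissible pair, $\nu$ has at least three nonzero entries, so these products determine $\nu$ up to sign. The condition $\sum_i\nu_i=1$ fixes the sign.

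Outside a countable union of quadrics, different admissible pairs therefore have different exponents. Every nonempty sum \eqref{Ac} then has a single term.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lc}}\label{sec:lc}

\begin{IEEEproof}
For one atom, $J(t)=1/t$. For two atoms, use Theorem~\ref{thm:two}. So suppose that there are at least three, possibly infinitely many. Put
\begin{equation*}
P(y)=\sum_i\frac{g_ig_{i+1}}{g_i+g_{i+1}},\qquad b(s)=\sqrt{\frac s{2\pi}}\int P(y)\,\d y,
\end{equation*}
with the convention $0/0=0$. A log-concave law has exponential tails, so $\sum_i\sqrt{p_ip_{i+1}}<\infty$. By \eqref{pair}, $b$ extends to a function in $\B$.

Let $s\ge1$. For each $y$, let $j=j(y)$ be the least index maximizing $g_j(y)$, and put $\epsilon_k=g_{j+k}/g_j$. Log-concavity gives $g_{i-1}g_{i+1}\le e^{-s}g_i^2$. Hence
\begin{equation*}
\epsilon_{\pm1}\le1,\qquad
\epsilon_1\epsilon_{-1}=e^{-s}\frac{p_{j-1}p_{j+1}}{p_j^2}\le e^{-s},\qquad
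\epsilon_{\pm k}\le\epsilon_{\pm1}^k\,e^{-sk(k-1)/2}\quad(k\ge2).
\end{equation*}
Write $\epsilon=\max(\epsilon_1,\epsilon_{-1})$. With absolute implied constants,
\begin{align*}
\frac{\Phi-P}{g_j}
&=\frac{\epsilon_1+\epsilon_{-1}+4\epsilon_1\epsilon_{-1}}{1+\epsilon_1+\epsilon_{-1}}
-\frac{\epsilon_1}{1+\epsilon_1}-\frac{\epsilon_{-1}}{1+\epsilon_{-1}}+O(e^{-s}\epsilon^2)\\
&=\frac{\epsilon_1\epsilon_{-1}}{1+\epsilon_1+\epsilon_{-1}}\Big(4-\frac1{1+\epsilon_1}-\frac1{1+\epsilon_{-1}}\Big)+O(e^{-s}\epsilon^2)\\
&=e^{-s}\Big(\frac{2p_{j-1}p_{j+1}}{p_j^2}+O(\epsilon)\Big).
\end{align*}
The expression in the last parentheses is uniformly bounded.

Integrate over each set $\{y:j(y)=j\}$, with $y=j+\zeta/\sqrt s$. For a fixed atom $j$ and fixed $\zeta$, we have $j(y)=j$ for large $s$, and $\epsilon\to0$. Dominated convergence in $(j,\zeta)$ gives
\begin{equation*}
e^s\big(m(s)-b(s)\big)\longrightarrow2\sum_{j:\,p_j>0}\frac{p_{j-1}p_{j+1}}{p_j}\in(0,2].
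\end{equation*}
So \eqref{hyp} holds with $c=1$. If $J$ were completely monotone, it would be real analytic by Bernstein's theorem. Lemma~\ref{lem:obs} would then give a negative $a_k(t)$, a contradiction.
\end{IEEEproof}

\section{Conjecture}\label{sec--conj}\label{sec:conj}

A finitely supported law with $M\ge3$ can escape \eqref{fail} only if all the infinitely many sums \eqref{Ac} vanish. Individual sums can vanish, because terms attached to different atoms may have equal exponents and opposite signs. We have not been able to exclude simultaneous vanishing when $M\ge4$.

\begin{Conjecture}
For every finitely supported law with at least three atoms, some $A_c$ is nonzero.
\end{Conjecture}

This would remove the exceptional sets in (c) and (d) of Theorem~\ref{thm:three}.

\section{Further Discussion}\label{sec:disc}

\emph{Gaussian mixtures.}
Adding $\mathcal N(0,\tau)$ noise to $X$ replaces $J(t)$ by $J(t+\tau)$. Theorem~\ref{thm:two} therefore proves \eqref{cm} for every mixture of two Gaussians with a common variance. This includes the mixture used in \cite{CG} to show that $1/J$ is neither convex nor concave.

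Since \eqref{fail} holds at every time, \eqref{cm} fails for every mixture of three distinct Gaussians with a common variance. No amount of smoothing repairs it.

\emph{Log-concave densities.}
If $|X|\le R$ and $\tau\ge R^2$, then $Y_\tau$ has a log-concave density. Indeed,
\begin{equation*}
-\partial_y^2\log f(y,\tau)=\tau^{-1}-\tau^{-2}\operatorname{Var}(X\mid Y_\tau=y)\ge0 .
\end{equation*}
After normalization, $Y_\tau$ converges to a Gaussian as $\tau\to\infty$. So arbitrarily close to the Gaussian there are non-Gaussian log-concave laws that satisfy \eqref{cm} at all orders. There are also log-concave laws that violate it at every time.

\emph{Higher dimensions.}
Fisher information is additive over independent coordinates. Thus \eqref{cm} holds for QPSK and for the uniform law on the vertices of any box. It fails for every uniform square QAM constellation with at least nine points. Placing $X$ on a line in $\mathbb R^n$ adds $n-1$ to every $a_k(t)$, so \eqref{fail} persists in every dimension.

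\section{Conclusion}\label{sec:concl}

The completely monotone conjecture is true for binary inputs, with an explicit Bernstein measure. It is false for all ternary inputs, for all larger equally spaced constellations, and for almost all other finite ones. The cause is a pure exponential term in the MMSE, which needs three atoms to appear. Our method does not locate the first order at which the sign is wrong, and it does not classify general continuous laws.

\appendix[Proof of Lemma~\ref{lem:exp}]

\begin{IEEEproof}
Cut the real line at the atoms and at the midpoints $\mu_j=(x_j+x_{j+1})/2$. We compute the contribution to \eqref{mmse} of one interval $H=[x_j,\mu_j]$. The intervals $[\mu_{j-1},x_j]$ are treated by reflection, and the two unbounded intervals are discussed at the end. Write $d=d_j$, $\Delta=\min_id_i$ and $L=x_M-x_1$.

\emph{Step 1: the Taylor coefficients.}
For $i\ne j$, let
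\begin{equation*}
\epsilon_i=\frac{g_i}{g_j}=\frac{p_i}{p_j}\exp\Big(s\xi_i(y-x_j)-\frac{s\xi_i^2}2\Big).
\end{equation*}
Then $\Phi=g_j\Psi(\epsilon)$, where
\begin{equation*}
\Psi(\epsilon)=\sum_i\xi_i^2\epsilon_i-\frac{\big(\sum_i\xi_i\epsilon_i\big)^2}{1+\sum_i\epsilon_i}.
\end{equation*}
Let $\psi_\n$ be the Taylor coefficient of $\epsilon^\n$ at the origin. Clearly $\psi_0=0$. For $|\n|\ge2$, the multinomial theorem gives
\begin{equation}\label{psi}
\psi_\n=(-1)^{|\n|-1}\frac{(|\n|-2)!}{\prod_in_i!}\Big(\eta^2-\sum_in_i\xi_i^2\Big)
=2c(j,\n)\,(-1)^{|\n|}\frac{(|\n|-2)!}{\prod_in_i!}.
\end{equation}

\emph{Step 2: truncation.}
Uniformly on $H$, we have $0\le\epsilon_{j+1}\le p_{j+1}/p_j$ and $\epsilon_i=O(e^{-\Delta^2s/2})$ for $i\ne j,j+1$. Let $\n'$ denote the part of $\n$ indexed by these latter $i$. Choose integers $N,N'$ with
\begin{equation*}
N\Delta^2/2>C,\qquad N'd\ge NL+d+1+2C/d .
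\end{equation*}
Apply Taylor's formula first in the small variables and then in $\epsilon_{j+1}$. Uniformly on $H$,
\begin{equation}\label{trunc}
\Psi=\sum_{\substack{|\n'|<N\\ n_{j+1}<N'}}\psi_\n\epsilon^\n
+\sum_{|\n'|<N}\epsilon^{\n'}\epsilon_{j+1}^{N'}R_{\n'}(\epsilon_{j+1})+O(e^{-Cs}).
\end{equation}
The functions $R_{\n'}$ are bounded on $[0,p_{j+1}/p_j]$ and do not depend on $s$. The error term contributes $O(e^{-Cs})$ to $m(s)$.

\emph{Step 3: the second sum in \eqref{trunc}.}
Put $u=s(\mu_j-y)\in[0,sd/2]$. Then
\begin{equation*}
g_j=p_je^{-sd^2/8+du/2-u^2/(2s)},\qquad
\epsilon_i=\frac{p_i}{p_j}\,e^{-s\xi_i(\xi_i-d)/2-\xi_iu}.
\end{equation*}
Here $\xi_i(\xi_i-d)\ge0$, and $\epsilon_{j+1}$ depends on $u$ alone. So each term contributes
\begin{equation*}
s^{-1/2}e^{-\gamma s}\int_0^{sd/2}e^{-u^2/(2s)}\kappa(u)\,\d u,
\end{equation*}
where $\gamma\ge0$, the function $\kappa$ does not depend on $s$, and
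\begin{equation*}
\kappa(u)=O\big(e^{(d/2+NL-N'd)u}\big)=O\big(e^{-(1+2C/d)u}\big).
\end{equation*}
Extending the integral to $(0,\infty)$ changes it by $O(e^{-Cs})$. By \eqref{Bform}, the extended term lies in $\B$.

\emph{Step 4: the first sum in \eqref{trunc}.}
Let $y_\n=x_j+\eta$, $c=c(j,\n)$ and $p^\nu=p_j^{1-|\n|}\prod_{i\ne j}p_i^{n_i}$. Completing the square gives
\begin{equation}\label{mono}
g_j\epsilon^\n=p^\nu e^{-cs}e^{-s(y-y_\n)^2/2}.
\end{equation}
Thus this monomial contributes
\begin{equation*}
\psi_\n\,p^\nu e^{-cs}\Big[Q\big(\sqrt s(x_j-y_\n)\big)-Q\big(\sqrt s(\mu_j-y_\n)\big)\Big],
\end{equation*}
where $Q$ is the standard Gaussian tail function. We have $Q(0)=\frac12$ and $Q(-x)=1-Q(x)$. For $\delta>0$,
\begin{equation*}
e^{-cs}Q(\delta\sqrt s)=\frac{e^{-(c+\delta^2/2)s}}{\sqrt{2\pi s}}\int_0^\infty e^{-u^2/(2s)}e^{-\delta u}\,\d u .
\end{equation*}
When $\delta$ is the distance from $y_\n$ to an endpoint of $H$, the number $c+\delta^2/2$ is the decay rate of \eqref{mono} at that endpoint. It is nonnegative, because $g_j$ and all $\epsilon_i$ are bounded on $H$ uniformly in $s$. So this expression lies in $\B$.

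Modulo $\B$, the monomial therefore contributes $w_H\psi_\n p^\nu e^{-cs}$. Here $w_H$ equals $1$, $\frac12$ or $0$ according as $y_\n$ is interior to $H$, an endpoint of $H$, or outside $H$.

\emph{Step 5: no relevant monomial was omitted.}
Suppose that $y_\n\in H$ and $c(j,\n)\le C$. Evaluating \eqref{mono} at $y_\n$ shows that $c(j,\n)\ge|\n'|\Delta^2/2$. Hence $|\n'|<N$. Also $d/2\ge\eta\ge n_{j+1}d-NL$, so $n_{j+1}<N'$. Thus $\n$ occurs in the first sum of \eqref{trunc}. Monomials with $c(j,\n)>C$ contribute only $O(e^{-Cs})$ modulo $\B$.

\emph{Step 6: summation.}
On the two unbounded intervals, all $\epsilon_i$ are $O(e^{-\Delta^2s/2})$. One application of Taylor's formula suffices there, and the monomials are handled as in Step 4.

Now add the contributions of the two intervals adjacent to $x_j$. If $|\n|=1$, then $y_\n$ is another atom, so its weight is zero. The same holds for every $\n\ne0$ when $j=1$ or $j=M$. For the remaining pairs, the two weights $w_H$ add up to $w(j,\n)$ if $(j,\n)$ is admissible, and to zero otherwise. Summing over $j$ and using \eqref{psi} gives the coefficients \eqref{Ac}.
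\end{IEEEproof}

\end{document}
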